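# Absence of condensation and approach to equilibrium in a non-expanding isotropic gluon plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kinetic equation of Blaizot, Liao and Mehtar-Tani for a uniform, isotropic gluon plasma, keeping the complete splitting and merging integral and the self-consistent transport coefficients. Let $R$ measure the strength of inelastic relative to elastic collisions. For $0<R<\frac43(1+\sqrt{5/2})\simeq3.44$, a range that contains the quoted weak coupling value $1.83$, we prove that every regular solution obeys $f\le M/p$ with a time-independent $M$, whatever the initial overpopulation. No particles flow into $p=0$ or collapse towards it, and the distribution converges to the Bose distribution with zero chemical potential. The same estimate gives matching upper and lower bounds on the cooling of an overpopulated plasma. These establish the laws $T^*\sim\tau^{-3/7}$ and $n\sim\tau^{-1/7}$ without any assumption of self-similarity.

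## 1. Introduction

The gluons produced in a heavy ion collision can be more numerous than a thermal distribution of the same energy allows. It was suggested in [1] that the excess might be stored for some time in a Bose condensate. When only small angle elastic scattering is retained, the kinetic equation does develop a flux of particles into $p=0$ [2,3], and radiation was at first thought to hasten this process [4].

Blaizot, Liao and Mehtar-Tani [5] reached the opposite conclusion. They expanded the Bethe-Heitler collision integral at small momentum and found that it forces $f\simeq T^*/p$, for which the elastic flux vanishes. From this, and from numerical solutions, they inferred that condensation is strongly hindered. Barrera Cabodevila, Salgado and Wu [6] extended the argument to the Landau-Pomeranchuk-Migdal (LPM) rate, and concluded that no transient condensate forms for any initial occupation. Other models point the same way [7,8].

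The reasoning of [5,6] takes $p\to0$ at fixed time, with a finite $T^*$. But $T^*$ is itself a functional of $f$. Consider a peak $f\sim L^{-3}F(p/L)$ whose width $L$ shrinks to zero. It carries a fixed number of particles, and its energy and entropy tend to zero, so neither energy conservation nor the H-theorem forbids it. It can even satisfy $pf\to T^*$ at each instant, with $T^*\sim L^{-2}$. Elastic and inelastic collisions scale in the same way for such a peak, so power counting does not decide its fate. Nor is the scenario artificial: the Boltzmann equation for non-relativistic bosons is known to blow up in finite time [9].

In this paper we exclude such a collapse by means of an inequality satisfied by the complete kinetic equation. We then prove convergence to equilibrium and determine how fast the excess particles disappear. The exponents that emerge were found in [1,10] by scaling arguments and are seen in numerical solutions [6,11]. Here they are derived as two-sided bounds, uniform in the initial occupation.

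The closest mathematical results treat the two kinds of collisions separately. For the Kompaneets equation, which has a fixed temperature and no radiation, loss of particles at the origin and relaxation are established in [12,13]. Staffilani and Tran [14] found monotone convex functionals for three-wave equations with a different, factorized kernel, and our use of convexity in Sect. 4 is in the same spirit. We also use Nash's inequality [15] and the iteration of Moser and Alikakos [16]. The new ingredient is that the self-consistency of $T^*$, combined with a Hardy-type identity, lets elastic collisions control stimulated emission at all scales at once.

Section 2 presents the equation and the results. Sections 3 and 4 estimate the elastic and inelastic terms, and Sect. 5 puts them together. Two appendices deal with the neighborhood of $p=0$ and with the complete gluon splitting function.

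## 2. General setting

In terms of the rescaled time $\tau$ of [5], the kinetic equation is

$$
\partial_\tau f=\frac1{p^2}\partial_p\,p^2\big[I_a\partial_pf+I_bf(1+f)\big]+\frac{RT^*}{2\pi^2p^3}\,\mathcal Q(p). \tag{1}
$$

Here $I_a=\int\frac{d^3p}{(2\pi)^3}f(1+f)$, $I_b=\int\frac{d^3p}{(2\pi)^3}\frac{2f}{p}$ and $T^*=I_a/I_b$. Writing $f_p=f(p)$ and $q=p+k$ throughout,

$$
\mathcal Q(p)=\int_0^\infty\! dk\,\big[G(p,k)-\theta(p-k)\,G(p-k,k)\big],\qquad
G=\frac{q^3}{k}\Phi,\qquad \Phi=f_q(1+f_p+f_k)-f_pf_k . \tag{2}
$$

The factor $1/2\pi^2$ is left implicit in [5]. It gives $R$ the normalization of the small momentum equation of that paper, in which the inelastic term is $RI_a(T^*-pf)/p^3$. The numerical work of [5] uses $R=1$, and the weak coupling value quoted there is $R=1.83$.

We work with $u=pf$ and the time $s$ defined by $ds=I_a\,d\tau$. Dots and primes denote derivatives with respect to $s$ and $p$, and integrals without limits run over $(0,\infty)$. We set

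$$
b=2\!\int\! u,\quad N=\!\int\! pu,\quad E=\!\int\! p^2u,\quad W=\!\int\! p^3u,\quad a=\!\int\! u^2+N,\quad T=\frac ab=T^* . \tag{3}
$$

Thus $a,b,N,E$ are $2\pi^2$ times $I_a$, $I_b$, the number density $n$ and the energy density.

Given a momentum scale $\Lambda$, we measure $p$ in units of $\Lambda$, $s$ in units of $\Lambda^2$ and $u$ in units of $E/\Lambda^3$. Then $E=1$, and the spontaneous terms acquire a factor $\hbar\equiv\Lambda^4/E$, the inverse of the typical occupation. We have $a=\int u^2+\hbar N$ and

$$
\dot u=u''+\frac{(u^2+\hbar pu)'}{Tp}+\frac{R}{bp^2}\,\mathcal Q, \tag{4}
$$

$$
G=\hbar\frac{q^2}{k}u_q+\frac{q^2}{k^2}u_k(u_q-u_p)+\frac{q^2}{pk}u_p(u_q-u_k). \tag{5}
$$

Until Sect. 5.5 we choose $\hbar=1$, but the estimates of Sects. 3 and 4 are written for any $\hbar\le1$. In these units

$$
N\le1+\min(\sqrt a,\,b/2),\qquad T\ge b^{3/2}/32,\qquad b\ge2/W^2,\qquad N\ge1/W. \tag{6}
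$$

The first inequality follows by splitting the integral at $p=1$. Splitting at $p=a^{-1/5}$ gives $b\le4a^{2/5}$, hence the second. The last two are Hölder inequalities.

We call a nonzero solution *regular* on $[0,\tau_*)$, with $\tau_*\le\infty$, if it has the following properties.

1. On compact subintervals of $[0,\tau_*)$, $u$ is uniformly bounded and decreases faster than any power of $p$. It tends to its initial value almost everywhere as $\tau\to0$.
2. For $\tau,p>0$, $u$ is positive, $C^1$ in $\tau$ and $C^2$ in $p$. On compact subintervals of $(0,\tau_*)$, $pu'$ and $p^2u''$ are uniformly bounded and rapidly decreasing, and $|\ln u|$ grows at most like a power at large $p$.

These bounds may diverge as $\tau\to\tau_*$, so the definition allows a collapse. No boundary condition is imposed at $p=0$, so it also allows $f\simeq c_{-1}/p$ with $c_{-1}\ne T^*$, which describes condensation when $R=0$ [3]. As in [5,6], the existence of solutions is taken for granted. We prove the following statements about any regular solution with $R>0$.

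**(A) No flux at the origin.** At every time $0<\tau<\tau_*$ the particle flux through $p=0$ vanishes. For $R<2$,

$$
pf-T^*=O(p^\nu),\qquad \nu=\tfrac12\big(\sqrt{1+4R}-1\big). \tag{7}
$$

For $R\ge2$ the same holds with any exponent $\nu<1$.

**(B) No collapse.** If $R<R_c$, then for all $p$ and all $\tau<\tau_*$

$$
f(\tau,p)\le\frac Mp,\qquad\text{where}\quad R_c=\tfrac43\big(1+\sqrt{5/2}\big)\simeq3.44 . \tag{8}
$$

Moreover $I_a$, $I_b$ and $T^*$ stay between positive constants. For any $R_1<R_c$, the constants can be chosen the same for all $R\le R_1$. They then depend only on $R_1$ and on the initial energy, entropy and $\sup pf$. For $R\ge R_c$, a bound $f\le M/p$ still holds provided $I_a$ stays bounded.

**(C) Equilibration.** In either case of (B), if $\tau_*=\infty$, then

$$
\int dp\,p(1+p^2)\,|f-f_{\rm eq}|\to0,\qquad f_{\rm eq}=\frac1{e^{p/T_{\rm eq}}-1}, \tag{9}
$$

with $T_{\rm eq}$ fixed by the energy.

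**(D) Time scales.** Let $R<R_c$ and $f(0,p)=f_0\,g(p/Q_s)$ with $f_0\ge1$. Define

$$
\ell(\tau)=\min\big\{(1+f_0^2Q_s\tau)^{1/7},\,f_0^{1/4}\big\}. \tag{10}
$$

Then, at all times,

$$
\sup_p pf\asymp T^*\asymp\frac{f_0Q_s}{\ell^3},\qquad n\asymp\frac{f_0Q_s^3}{\ell},\qquad I_b\asymp\frac{f_0Q_s^2}{\ell^2},\qquad I_a\asymp\frac{f_0^2Q_s^3}{\ell^5}. \tag{11}
$$

The sign $\asymp$ means that the ratio of the two sides lies between positive constants depending only on $g$ and $R$. The entropy reaches any given fraction, less than one, of its equilibrium value in a time $O(1/T_{\rm eq})$, uniformly in $f_0$.

Statement (A) justifies, for the complete equation, the small momentum analysis of [5], whose exponent is $\alpha=\nu-1$. Statements (B)–(D) are the main results. They rest on the functionals

$$
Y=Y_m=\int p^2u^m,\qquad m\ge3, \tag{12}
$$

for which we use the notation

$$
A=u^{m-1},\qquad z=u^{m/2},\qquad X^2=\int p^2z'^2,\qquad Z^2=\int z^2,\qquad c=\frac{2(m-1)}m .
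$$

In estimating $\dot Y$ we assume $b\ge b_0>0$, which will be proved in Sect. 5.1. The symbol $\mathcal R$ stands for any remainder that satisfies, for every $0<\epsilon<1$,

$$
\mathcal R\le\epsilon(1+mR)Z^2+\hbar\,(Cm^2Y+C^m). \tag{13}
$$

Here $C$ depends on $\epsilon$, $b_0$ and an upper bound for $R$, but not on $m$.

## 3. Elastic scattering

Multiply the first two terms on the right of (4) by $mp^2A$ and integrate by parts. The boundary terms vanish for a regular solution, and we obtain

$$
\dot Y\big|_{\rm el}=-2cX^2+2Z^2-\frac{2m}{(m+1)T}\int u^{m+1}+\frac{\hbar(m-2)}T\int pu^m . \tag{14}
$$

Diffusion produces the positive term $2Z^2$, and the drag produces the negative term that follows it. If $T$ were an external parameter, either could dominate. Self-consistency decides in favor of the drag.

To see this, integrate the inequality $u(u-K)(u^{m-1}-K^{m-1})\ge0$ with $K=2(1-\epsilon)T$. Since $K\int u=(1-\epsilon)a$, we find

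$$
\frac1T\int u^{m+1}\ge2(1-\epsilon)Z^2+\frac{K^{m-1}}T(\epsilon a-\hbar N). \tag{15}
$$

The last term can be negative only if $\epsilon a<N\le1+\sqrt a$. In that case $a$, $N$ and $T\le a/b_0$ are bounded, so the term is at least $-\hbar C^m$.

The last term of (14) is a remainder, because $\int pu^m\le Z\sqrt Y$ and $T$ is bounded below by (6). Using $\frac{4m}{m+1}-2=\frac{cm}{m+1}$, we conclude that

$$
\dot Y\big|_{\rm el}\le-2cX^2-\frac{cm}{m+1}Z^2+\mathcal R. \tag{16}
$$

## 4. Inelastic scattering

### 4.1 The collision integral at small momenta

We first estimate the error in the approximation of [5]. In this subsection the constants may depend on the bounds that define a regular solution. Let $p\le\frac12$.

For $k<p/2$ and $p/2<x<p$, Eq. (5) gives $|\partial_xG(x,k)|\le C/k$, so the integrand of (2) is bounded. For $p/2<k<p$ its two terms are bounded separately, because $|u_{x+k}-u_k|\le Cx/k$. The region $k<p$ therefore contributes $O(p)$.

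For $k>p$, Taylor's formula gives

$$
G(p,k)=\hbar ku_k+u_k(u_k-u_p)+u_p\,ku_k'+O(p/k),
$$

with an error that also decreases rapidly at large $k$. Since $\int ku_k'=-b/2$,

$$
\mathcal Q(p)=a-bu_p+O\big(p\ln(1/p)\big). \tag{17}
$$

For $p>\frac12$ the same cancellations occur, and each term contains $u$ or one of its derivatives at a momentum of at least $p/2$. Hence $\mathcal Q$ and $p^2\dot u$ are bounded and rapidly decreasing, which justifies differentiation under the integrals below.

Cutting off $k>\delta$, shifting $p$ in the second term of (2) and letting $\delta\to0$, we get for a test function $\psi$

$$
\int\psi\,\mathcal Q=\iint dp\,dk\;G(p,k)\,(\psi_p-\psi_q). \tag{18}
$$

With $\psi=1$, this shows that $\dot E=b-a/T=0$.

### 4.2 An inequality for the complete collision integral

The inelastic contribution to $\dot Y$ is $mR/b$ times (18), with $\psi=A$. We consider the three terms of (5) separately.

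The second term has a non-positive integrand, and we drop it.

In the third term we use $q^2/pk=q/p+q/k$ to write the integrand as

$$
\frac qp\,u_p^m(u_q-u_k)-\frac qp\,u_pA_q(u_q-u_k)+\frac qk\,u_ku_p(A_q-A_p)+\frac qk\,u_qu_p(A_p-A_q). \tag{19}
$$

Call the four integrals $P_1,\dots,P_4$. Each converges absolutely, by the rapid decrease and the bounds $|u_q-u_k|\le C\min(1,p/k)$ and $|u_q-u_p|\le C\min(1,k/p)$. The first three are handled by the identity

$$
\int dk\,\frac qp\,(F_q-F_k)=-\int F-\frac1p\int_0^p dx\,xF_x \tag{20}
$$

and its version with $p\leftrightarrow k$.

Taking $F=u$ gives $P_1\le-bZ^2/2$. Next, the convexity of $u^m$ implies

$$
A_q(u_q-u_k)\ge\frac{u_q^m-u_k^m}m,\qquad u_p(A_q-A_p)\le\frac{m-1}m\,(u_q^m-u_p^m).
$$

Applying (20) to $F=u^m$, we obtain $P_2\le\Gamma/m$ and $P_3\le-(m-1)\Gamma/m$, where

$$
\Gamma=\int dy\,u_y\Big[Z^2+\frac1y\int_0^ydx\,xu_x^m\Big]\ge\frac b2Z^2 .
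$$

Altogether $P_1+P_2+P_3\le-cbZ^2/2$.

The remaining piece describes the downward transport of particles by stimulated emission, and it can be positive. Setting $y=q$, we have

$$
P_4\le\int dy\,u_yH(y),\qquad H(y)=\int_0^y dp\,\frac y{y-p}\,u_p\,(A_p-A_y)_+ . \tag{21}
$$

Fix $y$ and let $w=(z-z_y)_+$ on $(0,y)$. Since $A=z^c$ and $1-t^c\le c(1-t)$, we have $u_p(A_p-A_y)_+\le c\,zw$. Furthermore,

$$
\int_0^y\Big(pw'+\frac{y\,w}{y-p}\Big)^2dp=\int_0^yp^2w'^2\,dp\le X^2. \tag{22}
$$

Indeed, the cross term is $\int\frac{py}{y-p}(w^2)'=-\int\frac{y^2w^2}{(y-p)^2}$, with no boundary term because $w=O(y-p)$ near $y$.

Now add and subtract $pzw'$, use the Cauchy-Schwarz inequality with (22), and integrate by parts using $zw'=(w^2/2+z_yw)'$. This gives

$$
\int_0^y\frac y{y-p}\,zw\,dp\le XZ+\int_0^y\Big(\frac{w^2}2+z_yw\Big)dp. \tag{23}
$$

The last integrand is at most $z^2/2$. Therefore, for every $y$,

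$$
H(y)\le c\,\big(XZ+\tfrac12Z^2\big). \tag{24}
$$

Finally we turn to the first term of (5). For $k>p$ we use $q^2/k\le2q$ and discard $-A_q$. For $k<p$ we use $u_q(A_p-A_q)\le\frac{m-1}m(u_p^m-u_q^m)$. The coefficient of $\frac{m-1}mu_x^m$ in the resulting integral is

$$
\lim_{\delta\to0}\Big[\int_\delta^x\frac{(x+k)^2}k\,dk-\int_\delta^{x/2}\frac{x^2}k\,dk\Big]=\Big(\frac52+\ln2\Big)x^2 .
$$

Hence

$$
\iint\frac{q^2}k\,u_q(A_p-A_q)\le4Y+2N\int u^{m-1}. \tag{25}
$$

For $0<\eta<1$ we have $\int u^{m-1}\le\eta Z^2+2\eta^{1-m}$, as one sees by separating the set $u>1/\eta$ and using $\int_1^\infty u\le1$. Since $N/b$ is bounded by (6), the contribution of (25) to $\dot Y$ is a remainder. We have shown that

$$
\dot Y\big|_{\rm inel}\le\frac{mR}b\int dy\,u_y\,\big[H(y)-cZ^2\big]+\mathcal R. \tag{26}
$$

## 5. Elastic and inelastic scattering together

### 5.1 The origin, the entropy and the hard tail

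Statement (A) follows from (17) by a comparison argument, given in Appendix A. In particular, $u$ is bounded below near $p=0$ at positive times.

Let $S=\int p^2\Sigma(f)$, with $\Sigma(f)=(1+f)\ln(1+f)-f\ln f$, and let $\chi=\ln(1+1/f)$. Then $\chi=O(p)$ at the origin. The elastic part of $p\dot u$ is $J'$, where

$$
J=pu'-u+\frac{u^2+pu}T=p^2f(1+f)\Big(\frac1T-\chi'\Big),\qquad\int J=0 .
$$

We integrate by parts in the elastic term. In the inelastic term we use (18) with $\psi=\chi/p$, symmetrized in $p$ and $k$. The result is the usual H-theorem,

$$
\dot S=\int p^2f(1+f)\Big(\chi'-\frac1T\Big)^2+\frac R{2b}\iint\frac{q^3}{pk}\,f_pf_k(1+f_q)\,(e^\Delta-1)\Delta\ge0, \tag{27}
$$

with $\Delta=\chi_p+\chi_k-\chi_q$.

This gives the lower bound on $b$. For any $x>0$ one has $\Sigma(f)\le xf-\ln(1-e^{-x})$. Take $x=\beta/p+S_0p/3$, where $S_0$ is the initial entropy. Choose $\beta$ so large that $-\int p^2\ln(1-e^{-x})\le S_0/3$. Then $S_0\le S\le\beta b/2+2S_0/3$, so that $b\ge b_0\equiv2S_0/(3\beta)$ at all times.

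We also need to prevent energy from escaping to infinite momentum. Elastic collisions contribute at most $6N$ to $\dot W$. By (18), inelastic collisions contribute $-(R/b)\iint q^3\Phi$. The symmetry in $p$ and $k$ gives

$$
\iint q^3\Phi\ge W+2\int dk\,f_k\int_k^\infty dp\,q^3(f_q-f_p).
$$

The inner integral equals $-\int_k^{2k}x^3f_x\,dx-\int_k^\infty[(x+k)^3-x^3]f_x\,dx$, which is at least $-9kN$. Thus

$$
\dot W\le(6+9R)N-\frac Rb\,W. \tag{28}
$$

### 5.2 Control of stimulated emission

We add (16) and (26), and use (24) together with $\int u=b/2$. With $\lambda=mR$,

$$
\dot Y\le-c\Big[2X^2-\frac\lambda2XZ+\Big(\frac m{m+1}+\frac\lambda4\Big)Z^2\Big]+\mathcal R. \tag{29}
$$

The integrals $a$ and $b$, which would diverge in a collapse, have dropped out. The quadratic form in brackets is positive definite when

$$
\lambda<4+4\sqrt{1+\frac{2m}{m+1}} .
$$

In that range $Y_m$ is an exact Lyapunov functional of the classical ($\hbar=0$) equation.

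For $m=3$ the condition is $R<R_c$. Given $R_1<R_c$, we can therefore fix $m$ slightly above 3 so that the form is positive definite uniformly in $R\le R_1$. Choosing $\epsilon$ small, we get $\dot Y\le-\kappa X^2+\hbar C_*(Y+1)$. The constant $\kappa>0$ depends only on $R_1$, while $C_*\ge1$ also depends on $b_0$.

Nash's inequality in three dimensions [15] states that $\|z\|_2^{10/3}\le C\|\nabla z\|_2^2\,\|z\|_1^{4/3}$. For our radial function it reads

$$
Y_m^{5/3}\le C\,X^2\,Y_{m/2}^{4/3}. \tag{30}
$$

Hölder's inequality and $Y_1=E=1$ give $Y_{m/2}^2\le Y_m^{(m-2)/(m-1)}$. After a redefinition of $\kappa$,

$$
\dot Y\le-\kappa\,Y^{1+\frac2{3(m-1)}}+\hbar C_*(Y+1). \tag{31}
$$

The damping is superlinear, so $Y$ is bounded uniformly in time. Because $m>3$, another use of Hölder's inequality yields

$$
\int_0^\eta u\,dp\le C\eta^\sigma,\qquad\sigma=1-\frac3m>0. \tag{32}
$$

The very soft modes thus never dominate the screening integral $I_b$.

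For arbitrary $R$, Eq. (32) holds with $\sigma=\frac12$ whenever $I_a$ is bounded, since $\int_0^\eta u\le\sqrt{a\eta}$.

### 5.3 The pointwise bound

We now show that (32) implies a bound on $u$, for any $R$. Let $m\ge3$ be arbitrary, so that $\frac43\le c<2$.

Split the integral defining $H(y)$ at $p=y/8$. The lower part is at most $\frac87Z^2$. For the upper part we use Hardy's inequality, $\int_{y/8}^yw^2/(y-p)^2\le4\int_{y/8}^yw'^2$, which bounds it by

$$
4y\Big(\int_{y/8}^yz^2\Big)^{1/2}\Big(\int_{y/8}^yz'^2\Big)^{1/2}\le\frac{256}y\,X\sqrt Y .
$$

Using this for $y>\eta$ and (24) for $y\le\eta$, we find

$$
H(y)-cZ^2\le-\frac4{21}Z^2+\begin{cases}2XZ,&y\le\eta,\\[2pt] 256\,X\sqrt Y/\eta,&y>\eta.\end{cases} \tag{33}
$$

Equations (16), (26) and (32) then give

$$
\dot Y\le-\frac83X^2-\Big(1+\frac{2mR}{21}\Big)Z^2+CmR\,\eta^\sigma XZ+\frac{128\,mR}\eta\,X\sqrt Y+\mathcal R .
$$

Take $\epsilon=2/21$ in (13). Take $\eta$ proportional to $m^{-1/\sigma}$, and small enough that the coefficient of $XZ$ is at most one. Completing the squares leaves

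$$
\dot Y_m\le-X^2+Cm^rY_m+C^m,\qquad r=2+2/\sigma, \tag{34}
$$

with $C$ independent of $m$.

For $m=3$, the argument leading to (31) shows that $Y_3$ is bounded. For larger $m$ we write (30) as $Y_m\le\delta X^2+C\delta^{-3/2}Y_{m/2}^2$, with $1/\delta=Cm^r+1$. This gives

$$
\dot Y_m\le-Y_m+C'm^{5r/2}\,Y_{m/2}^2+C^m .
$$

Initially $Y_m\le(\sup u)^{m-1}$. Let $M_m$ be the largest of $1$, $C$, the initial $\sup u$, and $\sup_sY_m^{1/m}$. Then

$$
M_m\le(C''m^{5r/2})^{1/m}M_{m/2}.
$$

The product of these factors over $m=3\cdot2^j$ converges. Letting $j\to\infty$, we obtain $u\le M$.

It follows that $b\le2(M+1)$ and $a\le Mb/2+N$ are bounded. The lower bounds on $a$ and $T$ follow from $b\ge b_0$ and (6). This proves (B).

### 5.4 The approach to equilibrium

By (B), $s\to\infty$ as $\tau\to\infty$, and by (28), $W$ is bounded. Consider any sequence of distributions that have $E=1$, obey these bounds on $u$ and $W$, and whose entropy production (27) tends to zero. We claim that their entropy tends to the maximal value $S_{\rm eq}$.

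In terms of $\xi=2\,{\rm arsinh}\sqrt f$, the first term of (27) is

$$
\int p^2\Big(\xi'+\frac{\sinh\xi}{2T}\Big)^2 .
$$

Hence $\xi'$ is bounded in $L^2$ on compact subsets of $p>0$. Along a subsequence, $f$ converges locally uniformly and $T\to T_\infty>0$. The limit solves $f'=-f(1+f)/T_\infty$, and it has energy one because $u$ and $W$ are bounded. It is therefore a Bose distribution with some chemical potential $\mu\le0$.

For this limit $\Delta=-\mu/T_\infty$. Fatou's lemma, applied to the second term of (27), forces $\mu=0$. The energy then fixes $T_\infty=T_{\rm eq}$, and Fatou's lemma applied to $S$ proves the claim.

Consequently, for each $\epsilon>0$, $\dot S$ exceeds a positive constant as long as $S\le S_{\rm eq}-\epsilon$. This constant depends only on $\epsilon$, $R$ and the bounds on $u$ and $W$. Thus $S\to S_{\rm eq}$. By energy conservation,

$$
S_{\rm eq}-S=\int p^2\big[\Sigma(f_{\rm eq})+\Sigma'(f_{\rm eq})(f-f_{\rm eq})-\Sigma(f)\big].
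$$

Since $\Sigma$ is strictly concave, $f\to f_{\rm eq}$ in measure on compact sets. Together with the bounds on $u$ and $W$, this proves (C).

### 5.5 Time scales for an overpopulated plasma

To obtain bounds that are uniform in $f_0$, we let the unit of momentum run, $\Lambda^2=Q_s^2+s$, and use the time $t=\ln(\Lambda^2/Q_s^2)$. In these units the initial $u$ is independent of $f_0$. The running adds $\frac32(m-1)Y_m$ to $dY_m/dt$ and $-W/2$ to $dW/dt$. With $m$ fixed as in Sect. 5.2, Eqs. (31) and (28) give

$$
\frac{dY}{dt}\le\frac32(m-1)Y-\kappa Y^{1+\frac2{3(m-1)}}+\hbar C_*(Y+1),\qquad\frac{dW}{dt}\le(6+9R)N-\frac W2 .
$$

Suppose that $b\ge b_0$ and $\hbar C_*\le1$ up to some time. The first inequality bounds $Y$, Eq. (32) then bounds $N$, and the second inequality gives $W\le W_1$. These bounds depend on $g$ and $R$, but not on $b_0$ or $C_*$.

We may therefore choose $b_0=1/W_1^2$, which fixes $C_*$. By (6) we then have $b\ge2b_0$. By continuity, $b$ cannot fall to $b_0$ while $\hbar\le1/C_*$.

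The iteration of Sect. 5.3 also applies, since the extra term is absorbed into $Cm^rY_m$ in (34). Hence $u$ is bounded. With (6), this shows that $\sup u$, $N$, $b$, $a$ and $T$ are all $\asymp1$. In the original units,

$$
\sup u\asymp T\asymp\frac E{\Lambda^3},\qquad N\asymp\frac E\Lambda,\qquad b\asymp\frac E{\Lambda^2},\qquad a\asymp\frac{E^2}{\Lambda^5}. \tag{35}
$$

Since $d\Lambda^2/d\tau=I_a$, it follows that $\Lambda^7\asymp Q_s^7+E^2\tau$.

This stage ends when $\hbar=1/C_*$, or is absent if $\hbar$ is initially larger. In both cases $\Lambda\asymp E^{1/4}$ at that moment, and the elapsed time is $O(E^{-1/4})$.

We then return to the fixed units with $\hbar=1$. The bounds on $u$ and $W$ place half of the energy in a fixed compact interval of positive momenta. There $f$ is bounded, so that $\Sigma(f)\ge{\rm const}\times f$. The entropy is therefore bounded below independently of $f_0$.

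Sections 5.1–5.4 now apply with constants that depend only on $g$ and $R$. They give (35) with $\Lambda=E^{1/4}$ at all later times, and an equilibration time $O(E^{-1/4})$. Since $E\asymp f_0Q_s^4\asymp T_{\rm eq}^4$, this proves (D).

## 6. Conclusion

For $0<R<3.44$, a regular solution of the complete kinetic equation cannot condense. No particles cross $p=0$, and the density of particles with momenta below $p_0$ never exceeds $Mp_0^2/4\pi^2$. The constant $M$ stays finite as $R\to0$, so even very weak radiation does not lead to a pile-up of soft gluons. The excess is removed by merging. For $f_0\gg1$ the density falls as $\tau^{-1/7}$ between $\tau\sim1/(f_0^2Q_s)$ and $\tau\sim1/T_{\rm eq}$, after which the plasma equilibrates. Appendix B obtains the same conclusions for the complete gluon splitting function when $R<2.43$.

These are a priori results. We have not constructed the solutions, nor derived the smoothness assumed in Sect. 2 from the bound (8). For $R\ge R_c$, statements (B) and (C) remain conditional on the boundedness of $I_a$, that is, of $\hat q$. The value $R_c$ comes from the estimate (29), and we have no indication that the dynamics changes there. Thermal masses, the LPM regime and longitudinal expansion are not covered.

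## Appendix A. The neighborhood of the origin

We prove (A), working on a compact interval of positive times. There $a$ and $b$ are bounded above and below, and $|\dot u|\le C/p^2$ with rapid decrease at large $p$. Splitting the integrals $a$ and $b$ at $p=|s-s_0|^{1/2}$ shows that $|T(s)-T(s_0)|\le C|s-s_0|^{1/2}$.

Set $D=p\partial_p$ and $B=2u/T-1\ge-1$, and define the linear operator

$$
\mathcal P=p^2\partial_s-D^2-BD+R .
$$

Fix $s_0$, and let $v=u-T(s_0)$ and $\rho^2=p^2+s_0-s$. Consider the region $0<p\le\delta$, $s_0-\delta^2\le s\le s_0$, with $\delta$ small. There (4) and (17) give $|\mathcal Pv|\le C\rho^\mu$ for any $0<\mu<1$.

Suppose that both $V$ and $\mathcal PV$ exceed a positive multiple of $\rho^\mu$. Then $|v|\le KV$ for large $K$. To see this, consider

$$
F=\pm v-KV-\epsilon\ln(1/p).
$$

It is negative on the boundaries $p=\delta$ and $s=s_0-\delta^2$, and tends to $-\infty$ as $p\to0$. It satisfies $\mathcal PF\le0$, because $\mathcal P\ln(1/p)=B+R\ln(1/p)>0$ for small $\delta$. At a positive maximum one would have $\mathcal PF\ge RF>0$. Hence $F\le0$, and we let $\epsilon\to0$.

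Direct differentiation gives

$$
\mathcal P\rho^\mu\ge R\rho^\mu-C\mu\,p^\mu,\qquad\mathcal Pp^\mu=(R-\mu^2-B\mu)\,p^\mu .
$$

First take $V=\rho^\gamma$ with $\gamma$ small. This gives $u-T=O(p^\gamma)$, locally uniformly in time, and so $B=1+O(p^\gamma)$.

For $R<2$ we have $\nu^2+\nu=R$ with $\nu<1$. Choose $\nu<\mu<\min(1,\nu+\gamma)$ and $V=p^\nu-p^\mu+\vartheta\rho^\mu$. Then

$$
\mathcal PV\ge\big(\mu^2+\mu-R-C\vartheta-o(1)\big)p^\mu+\vartheta R\rho^\mu\ge\vartheta R\rho^\mu
$$

for small $\vartheta$ and $\delta$. Evaluating $|v|\le KV$ at $s=s_0$ proves (7). For $R\ge2$, the choice $V=p^\mu+\vartheta\rho^\mu$ works for every $\mu<1$.

The particle flux is proportional to $J=Du+u(u-T+p)/T$. Since $D^2u$ is bounded, interpolation in the variable $\ln p$ gives $Du=O(p^{\nu/2})$. Hence $J\to0$ as $p\to0$.

## Appendix B. The complete splitting function

The kernel of [5] omits the numerator of the gluon splitting function. Restoring it multiplies $G$ by the symmetric factor $\omega=(1-pk/q^2)^2$, which satisfies

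$$
\tfrac9{16}\le\omega\le1,\qquad1-\omega\le2pk/q^2,\qquad|\partial_p\omega|\le2k/q^2 .
$$

By these bounds, (17) is unchanged, and (25) and (28) hold with different numerical constants. The second term of (27) acquires the factor $\omega$. Only the part of $\mathcal Q$ that is quadratic in $u$ needs a new estimate.

That part of $\omega G$ equals

$$
p\Big(\frac1{p^2}+\frac1{k^2}+\frac1{q^2}\Big)\big(p\,u_ku_q+k\,u_pu_q-q\,u_pu_k\big).
$$

Extend $u$ to an even function. The two terms of (2) then combine into $\frac12\int_{-\infty}^\infty dk$ of this expression. Expanding, and dropping the odd integrands, we find

$$
\mathcal Q_2(p)=\frac12\int dk\,u_ku_{p-k}-bu_p+p^2\!\int dk\,\frac{u_k}{k^2}(u_{p-k}-u_p)+pu_p\!\int\frac{u_y\,dy}{y-p}.
$$

In this formula the integrals are principal values over the whole line.

Multiply by $A_p$ and integrate over $p>0$. The first term gives at most $bZ^2/2$, by Hölder's inequality, and the second gives $-bZ^2$. The third gives at most $bZ^2/m$, because

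$$
A_p(u_{p-k}-u_p)\le\frac{u_{p-k}^m-u_p^m}m,\qquad\int_{-\infty}^\infty dp\,p^2(u_{p-k}^m-u_p^m)=2k^2Z^2 .
$$

The fourth is the principal value of $\iint\frac{2p^2}{y^2-p^2}u_p^mu_y$. Exchanging $p$ and $y$ in the region $p>y$ bounds it by $\int dy\,u_y\tilde H(y)$, where

$$
\tilde H(y)=\int_0^ydp\,\frac p{y-p}\,u_p(A_p-A_y)_+\le c\,XZ .
$$

The last inequality follows from (23), since $w^2/2+z_yw\le zw$.

Thus (26) holds with $H-cZ^2$ replaced by $\tilde H-\frac{m-2}mZ^2$. This expression still obeys (33), because $p/(y-p)\le\frac17$ for $p<y/8$. At $m=3$, Eq. (29) becomes

$$
\dot Y\le-\tfrac83X^2+2R\,XZ-\big(1+\tfrac R2\big)Z^2+\mathcal R .
$$

The quadratic form is negative definite for $R<\frac23(1+\sqrt7)\simeq2.43$, and remains so for $m$ slightly above 3. Statements (A)–(D) follow as before, with this value in place of $R_c$.

## References

[1] J.-P. Blaizot, F. Gelis, J. Liao, L. McLerran, R. Venugopalan, Nucl. Phys. A 873 (2012) 68.

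[2] J.-P. Blaizot, J. Liao, L. McLerran, Nucl. Phys. A 920 (2013) 58.

[3] J.-P. Blaizot, B. Wu, L. Yan, Nucl. Phys. A 930 (2014) 139.

[4] X.-G. Huang, J. Liao, Phys. Rev. D 91 (2015) 116012.

[5] J.-P. Blaizot, J. Liao, Y. Mehtar-Tani, Nucl. Phys. A 961 (2017) 37, arXiv:1609.02580.

[6] S. Barrera Cabodevila, C. A. Salgado, B. Wu, *Thermalization of gluons in spatially homogeneous systems*, arXiv:2206.12376.

[7] G. Wolschin, *Nonlinear diffusion of gluons*, arXiv:2108.01607.

[8] Z. Chen, *Kinetic theory of overpopulated gluon systems with inelastic processes*, arXiv:2109.08887.

[9] M. Escobedo, J. J. L. Velázquez, Invent. Math. 200 (2015) 761.

[10] A. Kurkela, G. D. Moore, JHEP 12 (2011) 044.

[11] M. C. Abraao York, A. Kurkela, E. Lu, G. D. Moore, Phys. Rev. D 89 (2014) 074036.

[12] M. Escobedo, M. A. Herrero, J. J. L. Velázquez, Trans. Amer. Math. Soc. 350 (1998) 3837.

[13] J. Ballew, G. Iyer, C. D. Levermore, H. Liu, R. L. Pego, *Global dynamics and photon loss in the Kompaneets equation*, arXiv:2208.09755.

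[14] G. Staffilani, M.-B. Tran, *Entropy structures and long-time relaxation for 3-wave kinetic equations*, arXiv:2605.10788.

[15] J. Nash, Amer. J. Math. 80 (1958) 931.

[16] J. Moser, Comm. Pure Appl. Math. 17 (1964) 101; N. D. Alikakos, Comm. Partial Differential Equations 4 (1979) 827.
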